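# Unconditional Lower Bounds on Retroactive Data Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, with no complexity assumption, that rollback is an optimal general method for making a data structure partially retroactive. We give a problem with a word-RAM data structure taking $T(n)=O(n+1)$ time per operation, for which every partially retroactive data structure takes $\Omega(T(n)\cdot m)$ time on some operation. Here $n$ is the largest size reached so far and $m$ is the number of operations in the timeline. The bound holds with logarithmic words and $n=m$, survives amortization, and has analogues for randomized and quantum data structures. This removes both the conjectures and the $m^{o(1)}$ loss from the theorem of Chung, Demaine, Hendrickson, and Lynch. Our hard sequences change the size of the structure. When every operation is instead charged at the final size, we prove an unconditional $\Omega(m)$ gap for long words, and an $m^{1-o(1)}$ gap for logarithmic words under a weakening of the CircuitSAT conjecture.

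## 1 Introduction

Stories about changing the past tend to skip the interval between the change and its consequences. The traveler alters one event, returns home, and finds a new present already in place. If the world is being computed, could the computer have that present ready without working through the intervening years again?

*Retroactive data structures* [DIL07] make this question precise. A partially retroactive structure keeps a timeline of $m$ updates, lets us insert or delete an update anywhere in it, and answers queries about the present. One can always undo the later updates, make the change, and redo them. This *rollback method* slows each operation by a factor of $O(m)$.

Chung, Demaine, Hendrickson, and Lynch [CDHL22] showed that a slowdown of $m^{1-o(1)}$ is necessary under any of three conjectures, about CircuitSAT, Online $(\min,+)$ Product, and 3SUM. The 3SUM conjecture has since been refuted [AV26]. So have the APSP conjecture [AV26] and the Strong Exponential Time Hypothesis (see [MHG26]), which were offered as grounds for the other two. As far as we know, those two remain open. We show that the optimality of rollback does not depend on them.

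### 1.1 Our Results

Our main results are the following.

1. **Deterministic word RAM** (Theorem 5 and Corollary 6). There is a problem with $O(n+1)$-time operations whose partially retroactive version requires a slowdown of $\Omega(m)$, worst-case or amortized. This holds for all large $n\ge m$, with $\Theta(\log n)$-bit words, and it matches rollback up to a constant factor.

2. **Randomized and quantum word RAM** (Theorem 9). The same $\Omega(m)$ gap holds when both data structures are bounded-error randomized, or both are bounded-error quantum. It holds for every large $m$ and some $n$ with $m\le n\le m^{O(1)}$. A quantum separation was left open in [CDHL22].

These results measure each operation against the largest size that the structure has reached by then, and the proofs rely on this. The reductions of [CDHL22] also apply when every operation is charged at the final size. For this *fixed-size* accounting we prove two more results.

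3. **Long words** (Theorem 11). There is a problem with $O(1)$-time operations whose partially retroactive version needs $\Omega(m)$ amortized cell probes per operation, even with randomization, whenever the word size is at least $m\log_2 m$.

4. **Logarithmic words** (Theorem 13). A deterministic slowdown of $O(m^{1-\varepsilon})$ is impossible unless every language in P can be decided in almost linear time per input, on polynomially large batches of inputs.

Only the last result is conditional. Its assumption follows from the CircuitSAT conjecture, but does not specify the exponent of any problem.

### 1.2 Related Work

Demaine, Iacono, and Langerman [DIL07] introduced retroactivity and the rollback method. They proved an $\Omega(m)$ gap in several algebraic models, using polynomial evaluation, and an $\Omega(\sqrt{m/\log m})$ gap in the cell-probe model. The latter was the best unconditional bound for the word RAM [CDHL22]. Conditional bounds are also known for the gap between partial and full retroactivity [CDG+18] and for fully retroactive graph problems [HW19].

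With logarithmic words, the best cell-probe lower bounds for explicit dynamic problems with one-word arguments are polylogarithmic [Lar12, Ko26]. Our first two results avoid this obstacle by counting instructions instead of probes. The third is an application of Miltersen's lower bound for static polynomial evaluation [Mil95], which we reprove in the form we need.

### 1.3 Techniques

The time hierarchy theorem [HS65, CR73, Jon93] supplies computations that cannot be sped up. It is natural to spread one over $m$ updates and then change its input retroactively. The difficulty is preprocessing. A structure with slowdown $\rho$ may spend $\rho mT$ time while the timeline is being built. That is longer than the computation itself, so the hierarchy theorem says nothing.

We remove this allowance by *building the timeline while the structure is empty*. The $m$ updates then cost $O(1)$ each. A single insertion at the beginning gives the structure size $n$, and turns every one of them into $n$ instructions of real work. The retroactive structure now owes $nm$ instructions, for which it has had little time to prepare, and diagonalization applies.

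Direct diagonalization fails for bounded-error machines, because a machine may answer the diagonal input with a fair coin. The known remedy is delayed diagonalization [Žák83], which He [He25] carries out for randomized promise problems. We use a chain of inputs that first doubles in length and then stays at one length, an idea also found in the nondeterministic hierarchy of Fortnow and Santhanam [FS11]. In our chain, the second part follows the configurations of a polynomial-space machine. This keeps all sizes polynomial and loses only a constant factor.

### 1.4 Outline

Section 2 fixes the models and the accounting. Sections 3–6 prove the four results in order. Each defines a problem, gives a fast ordinary implementation, and then bounds the retroactive version from below.

## 2 Definitions

### 2.1 Retroactivity

We use the formalism of [CDHL22]. An **abstract data type** (ADT) has update operations and query operations. It specifies, as a partial function, the answer to a query after a sequence of updates. An implementation must return this answer whenever it is defined. A **bounded-error** implementation must, on every fixed sequence of calls, answer each defined query correctly with probability at least $2/3$.

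**Definition 1 (Partially retroactive).** For an ADT $\mathcal A$, the ADT $\textsf{Partial-Retro}(\mathcal A)$ keeps an initially empty list of updates of $\mathcal A$, called the **timeline**. The call $\mathrm{Insert}_u(k,x)$ puts the update $u(x)$ at position $k$, and $\mathrm{Delete}(k)$ removes the update at position $k$. A query receives the answer that $\mathcal A$ specifies after the whole timeline.

Each of our ADTs stores at most one string of words and $O(1)$ other words of data. Its **size** is the length of that string, or $0$ if there is none.

**Definition 2 (Running time).** For the $i$th call of a sequence, let $n_i$ be the greatest length of a string argument so far, and let $m_i$ be the greatest length of the timeline so far, both including that call. Let $R$ be nondecreasing in each argument. An implementation has

- **worst-case time** $R$ if call $i$ always takes time at most $R(n_i,m_i)$;
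- **amortized time** $R$ if any $k$ calls, starting from the initial state, take total time at most $\sum_{i\le k}R(n_i,m_i)$;
- **fixed-size amortized time** $R$ if they take total time at most $k\,R(n_k,m_k)$.

For randomized and quantum implementations, time means expected time.

### 2.2 Machines

A **word RAM** has $O(1)$ registers and $2^w$ memory cells of $w$ bits, initially zero. It has the usual instructions for memory access, branching, arithmetic, shifts, and bitwise operations, and it knows $w$. Inputs and string arguments are presented in a read-only buffer. The text of a program $\mathcal D$ is a string of $|\mathcal D|$ words. We assume throughout that $w$ exceeds an absolute constant and that
$$(n+1)(m+1)\le 2^{w/2}, \tag{1}$$
where $n$ is the size and $m$ is the length of the timeline.

A **randomized** word RAM can also draw a uniformly random word.

A **quantum** word RAM has, in addition, $2^w$ banks of $2^w$ qubits, initially $|0\rangle$, which persist between calls. In unit time it can apply a NOT, Hadamard, or Toffoli gate to classically addressed qubits, or measure a qubit into a register. It also has a unit-time random-access gate, as in [Amb07]. This gate swaps a target qubit with the qubit of a given bank selected by $w$ index qubits, where the target and index qubits are distinct and lie outside that bank.

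**Lemma 3 (Interpreter).** *In each of the three models, a fixed program can run any given program on a fresh virtual machine, with $O(1)$ setup time and $O(1)$ worst-case time per instruction. The constants are absolute. The interpreter can pause and resume, and can maintain three independent virtual machines, provided it simulates at most $2^{w/2}$ instructions in all.*

*Proof.* Decode each instruction from the program text and execute it on stored copies of the virtual registers. Keep the virtual memory in a trie of depth four with fan-out $2^{\lceil w/4\rceil}$. Nodes are allocated from untouched memory, so they need no initialization. Each access takes $O(1)$ time and creates $O(1)$ nodes. The $O(2^{3w/4})$ addresses required fit in memory. In the quantum model, a second trie assigns a fresh bank to each virtual bank when it is first named, and gates are applied to the assigned banks. ∎

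## 3 Lower Bound from Diagonalization

We regard a string $x$ as beginning with the text of a deterministic program $P_x$, which receives all of $x$ as input and outputs a bit. An illegal instruction halts with output $0$. The ADT **Stepper** has the following operations.

- $\mathrm{load}(x)$: store the string $x$. This is ignored unless it is the first update.
- $\mathrm{step}()$: grant the stored program $|x|$ more instructions. This does nothing if no string is stored.
- $\mathrm{query}()$: if $x$ is stored, $j$ steps have followed, and $P_x(x)$ halts within $j|x|$ instructions, return its output. Otherwise return $0$.

**Lemma 4.** *Stepper has an implementation taking $O(n+1)$ worst-case time per operation at size $n$.*

*Proof.* An effective load copies $x$ and starts a virtual machine for $P_x$. A step interprets up to $n$ further instructions. A query reads the output, if there is one. Lemma 3 applies by (1). ∎

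Let $\sigma_m(x)$ be the following sequence of $m+2$ calls to $\textsf{Partial-Retro}(\text{Stepper})$:

1. $m$ copies of $\mathrm{Insert}_{\mathrm{step}}(1)$;
2. $\mathrm{Insert}_{\mathrm{load}}(1,x)$;
3. $\mathrm{query}()$.

The final timeline is $\mathrm{load}(x)$ followed by $m$ steps. So the query asks for the output of $P_x(x)$ with a budget of $m|x|$ instructions.

**Theorem 5.** *There are absolute constants $c>0$ and $n_*$ with the following property. Let $\mathcal D$ be any deterministic implementation of $\textsf{Partial-Retro}(\text{Stepper})$. For all $m\ge1$, all $n\ge|\mathcal D|+n_*$, and all $w\ge 2\log_2((n+1)(m+2))$, there is a string $x$ of length $n$ such that $\mathcal D$ takes more than $cnm$ time on $\sigma_m(x)$.*

*Proof.* Let $P$ be the following fixed program. Its input $x$ contains, after the text of $P$, two integers $m$ and $t$ and the text of a program $\mathcal D$.

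- Interpret $\mathcal D$ on the calls $\sigma_m(x)$, stopping after $t$ instructions of $\mathcal D$ in total.
- If $\mathcal D$ completes the sequence and answers $b$, output $1-b$. Otherwise output $0$.

The program need not copy $x$, because it can serve reads of the argument from its own input buffer. Every call costs $\mathcal D$ at least one instruction, so the cost of issuing the calls is absorbed. By Lemma 3, $P$ therefore halts within $a(t+1)$ instructions whenever $t\le2^{w/2}$, for an absolute constant $a\ge1$.

Put $c=1/(2a)$ and $t=\lfloor cnm\rfloor$. Choose $n_*\ge2a$ large enough that $P,m,t,\mathcal D$ fit in $|\mathcal D|+n_*$ words. Let $x$ be this string, padded to length $n$. Then $P_x=P$, and $P$ halts on $x$ within
$$a(t+1)\le nm/2+a\le nm$$
instructions. Hence the correct answer to the query in $\sigma_m(x)$ is $P(x)$.

Suppose that $\mathcal D$ completes $\sigma_m(x)$ in at most $cnm$ instructions, with answer $b$. The simulation inside $P$ then also completes, so $P(x)=1-b$. Thus $\mathcal D$ answers incorrectly, a contradiction. ∎

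It remains to compare this time with what the calls are charged. Write $T(n)=n+1$.

**Corollary 6.** *Suppose $\mathcal D$ has worst-case or amortized time $R$, and let $n,m,w$ be as in Theorem 5.*

*(a) If $n\ge m$, then $R(n_i,m_i)>\frac c5\,m\,T(n_i)$ for some call $i$ of $\sigma_m(x)$.*

*(b) If $n\ge 2R(0,m)/c$, then $R(n,m+1)>\frac c4\,nm$.*

*Proof.* The first $m$ calls have $n_i=0$, and the last two have $n_i=n$. Theorem 5 gives
$$cnm<\sum_iR(n_i,m_i)\le m\,R(0,m)+2R(n,m+1).$$
For (a), note that $\sum_iT(n_i)=m+2(n+1)\le5n$. For (b), the term $mR(0,m)$ is at most $cnm/2$. ∎

Taking $n=m$ and $w=\Theta(\log m)$ in (a) shows that no implementation has time $T(n)\cdot o(m)$. Rollback achieves $O(T(n)\cdot m)$ [DIL07, Theorem 1], so the gap is $\Theta(m)$.

Part (b) shows that the gap is not confined to operations on the empty structure. If those operations take any polynomial time in $m$, then $R(n,m+1)=\Omega(T(n)\cdot m)$ for every $n$ beyond a polynomial in $m$.

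## 4 Lower Bound from Delayed Diagonalization

Fix either the randomized or the quantum model. The ADT **Bounded-Error Stepper** has the same updates as Stepper, except that $P_x$ is now a program in that model. Its query behaves as follows.

- $\mathrm{query}()$: if no string is stored, return $0$. If $x$ is stored and $j$ steps have followed, return the bit that $P_x(x)$ outputs within $j|x|$ instructions with probability at least $2/3$. If there is no such bit, the answer is undefined.

**Lemma 7.** *Bounded-Error Stepper has a bounded-error implementation in the same model, taking $O(n+1)$ time per operation in every execution.*

*Proof.* Use the implementation of Lemma 4. Its virtual machine has the same output distribution as $P_x(x)$. ∎

We need the standard simulation of these models in polynomial space, by summing over paths [BV97].

**Lemma 8.** *Given a program, an input, $w$, and $t$, a deterministic Turing machine can compute the exact probability that the program outputs $1$ within $t$ instructions. It uses space polynomial in $t$, $w$, and the lengths of the program and input.*

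*Proof.* A *path* specifies each random word drawn, and the basis value taken by the qubit after each Hadamard gate. It is described by at most $tw$ bits. All other gates permute basis states. We can therefore follow a path in polynomial space, storing only the nonzero cells and qubits.

A path with $g$ random words and $h$ Hadamard gates has amplitude $\pm2^{-(gw+h)/2}$. Its *record* is its list of random words and measurement results. The record determines $g$, $h$, and the output.

The desired probability is the sum of the products of amplitudes over all ordered pairs of paths that have the same record, the same final basis state, and output $1$. There are $2^{O(tw)}$ terms, each a multiple of $2^{-tw}$ of absolute value at most $1$. We enumerate them, keeping a running sum of $O(tw)$ bits. ∎

**Theorem 9.** *There are absolute positive constants $c,e,\kappa,m_*,n_*$ with the following property. Let $\mathcal D$ be any bounded-error implementation of $\textsf{Partial-Retro}(\text{Bounded-Error Stepper})$ in the same model. Let $m\ge m_*$, $n_0\ge|\mathcal D|+n_*$, and $w\ge\kappa\log_2(mn_0)$. Then there is a string $x$ of length $n$, with*
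$$n_0\le n\le(mn_0w)^e,$$
*such that the query in $\sigma_m(x)$ is defined and $\mathcal D$ takes more than $cnm$ expected time on $\sigma_m(x)$.*

*Proof.* Say that a string $y$ has **value** $b$ if the query in $\sigma_m(y)$ is defined and has answer $b$. Let $\gamma\le1/6$ be a power of two to be chosen below, and put $c=\gamma/30$.

A **trial** on $y$ runs a fresh copy of $\mathcal D$ on $\sigma_m(y)$ for at most $\lfloor\gamma m|y|\rfloor$ instructions. It returns the answer, or $0$ if time runs out. Let $\mathrm{Vote}(y)$ be the majority of three independent trials.

Suppose the conclusion fails. If $y$ has a value and its length is in the stated range, Markov's inequality shows that a trial runs out of time with probability at most $1/30$. So a trial returns the value with probability $p\ge19/30$. Since $3p^2-2p^3>0.69$ for such $p$, we obtain:

> $(*)$ If $n_0\le|y|\le(mn_0w)^e$ and $y$ has value $b$, then $\mathrm{Vote}(y)=b$ with probability more than $2/3$.

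We will construct a string $x_0$ that violates $(*)$.

*The bit to be transmitted.* Let $M$ be a fixed one-tape Turing machine that is given $w$ and a string $x_0$ of length $n_0$ containing $\mathcal D$, $m$, and $\gamma$. It outputs $\beta=1$ if a trial on $x_0$ returns $1$ with probability less than $1/2$, and $\beta=0$ otherwise. In either case,
$$\Pr[\mathrm{Vote}(x_0)=\beta]\le1/2. \tag{2}$$

By Lemma 8, we may assume that each configuration of $M$, written one symbol per word, occupies at most $s=(mn_0w)^d$ words. Here $d\ge1$ is an absolute integer, independent of $\gamma$.

Let $N=2^kn_0$ be the least number of this form that is at least $n_0+s$. With $e=d+1$, we have $N\le4s\le(mn_0w)^e$. Take $\kappa=4(e+1)$. For large $m_*$, both $(mn_0)^{e+1}$ and $w^{e+1}$ are at most $2^{w/4}$. Hence (1) holds for every sequence $\sigma_m(y)$ with $|y|\le(mn_0w)^e$.

*The chain.* Every string below begins with the same header. It consists of the text of a fixed program $P$, the numbers $m,n_0,N,\log_2(1/\gamma)$, and the text of $\mathcal D$. We choose $n_*$ so that the header and one further word fit in $n_0$ words.

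- For $0\le i\le k$, let $x_i$ be the header followed by zeros, of length $2^in_0$.
- Let $C_0,\dots,C_r$ be the configurations of $M$ on $(w,x_0)$. Let $z_j$ be the header, then the word $1$, then $C_j$, padded to length $N$.

These strings form a chain
$$x_0,\ x_1,\ \dots,\ x_k,\ z_0,\ z_1,\ \dots,\ z_r.$$
On a string that contains a halting configuration, $P$ outputs the result of $M$. On any other string of the chain, $P$ constructs the next string $y$ and outputs $\mathrm{Vote}(y)$. The definition is not circular, since $M$ treats $x_0$ only as data and does not depend on $P$.

*The budget.* From a string of length $\ell$, the next string can be built in $O(\ell)$ time, by doubling the padding, writing the initial configuration, or performing one transition of $M$. The next string has length at most $2\ell$. The vote thus simulates at most $6\gamma m\ell\le2^{w/2}$ instructions, and Lemma 3 applies.

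So $P$ always halts within $a\ell+a\gamma m\ell$ instructions, for an absolute constant $a$ independent of $\gamma$. Choose $\gamma\le1/(2a)$ and $m_*\ge2a$. Then $P$ halts within its budget of $m\ell$ instructions on every string of the chain.

*The contradiction.* The last string $z_r$ has value $\beta$. If a string of the chain has value $\beta$, then by $(*)$ the program $P$ outputs $\beta$ on the preceding string with probability more than $2/3$. So the preceding string also has value $\beta$. Errors do not accumulate, because each value is a definite bit to which $(*)$ applies afresh.

By backward induction, $x_0$ has value $\beta$. Now $(*)$ contradicts (2). ∎

For large $m$, take $n_0=m$ and $w=\Theta(\log m)$, so that $m\le n\le m^{O(1)}$. The calculation in Corollary 6 applies unchanged and gives a gap of $\Omega(m)$ over Lemma 7. Replaying the timeline matches this bound.

## 5 Lower Bound from Polynomial Evaluation

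We now turn to fixed-size accounting. In the **cell-probe model**, a call pays only for the memory cells it reads or writes, and all information kept between calls is in memory. A lower bound in this model also holds for the deterministic and randomized word RAM.

As in the algebraic bound of [DIL07], we use Horner's rule. The ADT **Horner** has the following operations.

- $\mathrm{set}(p,z)$: store a prime $p\le2^{w/2}$ and a point $z\in\mathbb F_p$, and set $y=0$.
- $\mathrm{append}(a)$: given an integer $0\le a<2^{w/2}$, replace $y$ by $(yz+a)\bmod p$. This is ignored before the first set.
- $\mathrm{query}()$: return $y$, which is initially $0$.

**Lemma 10.** *Horner has a deterministic word-RAM implementation taking $O(1)$ worst-case time per operation.*

*Proof.* Store $p$, $z$, and $y$. The number $yz+a$ fits in one word. ∎

The next proof follows the argument of [Mil95], in the style of cell sampling [PTW10, Lar12]. A Johnson-type count handles both errors and probes to empty cells.

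**Theorem 11.** *Let $m$ be sufficiently large and $w\ge m\log_2m$. For every bounded-error cell-probe implementation of $\textsf{Partial-Retro}(\text{Horner})$, some sequence of $4m$ calls requires more than $m^2/300$ expected probes.*

*Proof.* Fix a prime $p$ with $2^{w/3}\le p\le2^{w/2}$. Choose $a_1,\dots,a_m,z_1,\dots,z_m\in\mathbb F_p$ uniformly and independently, and make these calls:

- For $i=1,\dots,m$: $\mathrm{Insert}_{\mathrm{append}}(i,a_i)$.
- For $j=1,\dots,m$ (*round $j$*): $\mathrm{Insert}_{\mathrm{set}}(1,(p,z_j))$, then $\mathrm{query}()$, then $\mathrm{Delete}(1)$.

The answer in round $j$ is $f(z_j)$, where $f(Z)=\sum_i a_iZ^{m-i}$.

Suppose that every such sequence takes at most $m^2/300$ expected probes. Then some round $j$ takes at most $m/300$ probes in expectation. Put $t=\lfloor m/25\rfloor$. Call an execution *good* if it makes at most $m^2$ probes before round $j$, makes at most $t$ probes in round $j$, and answers that round correctly. By Markov's inequality, this has probability at least $\frac23-\frac1{300}-\frac1{12}>\frac12$.

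Fix the random bits and $z_1,\dots,z_{j-1}$ so that the probability remains at least $1/2$. Then at least $p^m/3$ polynomials $f$ each have at least $p/4$ good points $z_j$.

Consider such an $f$. At the start of round $j$, at most $m^2$ cells are nonzero. Each good point probes a set of at most $t$ of these cells, and there are at most $Q=(m^2+1)^t$ such sets. So a single set $C$ is shared by at least $p/(4Q)$ good points. Let $\mu$ be the memory obtained by zeroing all cells outside $C$. For these points, round $j$ runs on $\mu$ exactly as it does on the true memory.

Define $g_\mu(z)$ to be the answer of round $j$ with point $z$ and memory $\mu$, or $0$ if the round exceeds $t$ probes. Then $f$ agrees with $g_\mu$ on at least $p/(4Q)$ points. Since $\mu$ has at most $t$ nonzero cells, there are at most $2^{2wt}\le p^{6t}$ possible functions $g_\mu$.

Suppose $L=8Q$ distinct polynomials each agree with the same $g_\mu$ on at least $p/(4Q)$ points. Two of them agree with each other on fewer than $m$ points. Inclusion–exclusion gives
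$$p\ \ge\ L\cdot\frac{p}{4Q}-\binom L2m\ \ge\ 2p-\frac{L^2m}{2},$$
so $L^2m\ge2p$. But $Q\le m^{3t}\le2^{3w/25}$, and hence $L^2m\le64w\,2^{6w/25}<2^{w/3}\le p$ for large $m$.

Thus each $g_\mu$ accounts for fewer than $L<p$ polynomials. It follows that $p^m/3\le p^{6t+1}\le p^{6m/25+1}$, which is false for large $m$. ∎

The ordinary operations take $O(1)$ time, so the gap is $\Omega(m)$ under every accounting in Definition 2.

## 6 Lower Bound from Mass Production

In this section all algorithms are deterministic and all words have logarithmic length. A language **admits mass production** if, for every $\delta>0$, there is an integer $K$ such that any $\ell^K$ inputs of $\ell$ bits can be decided in $O(\ell^{K+1+\delta})$ total time. The term comes from circuit complexity [Uhl74], and related assumptions about batch computation are used in derandomization [CT21].

**Conjecture 1.** *Some language in P does not admit mass production.*

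**Lemma 12.** *Conjecture 1 follows from the CircuitSAT conjecture of [CDHL22], which says that satisfiability of circuits with $v$ inputs and size $2^{o(v)}$ requires $2^{v-o(v)}$ time.*

*Proof.* Consider padded strings of length $\ell$ that encode a circuit and an assignment to all but $\lfloor2\log_2\ell\rfloor$ of its inputs. Deciding whether the assignment extends to a satisfying one is in P. Suppose this language admits mass production, and take the $K$ for $\delta=1/2$.

Given a circuit with $v$ inputs and size $2^{o(v)}$, put $\ell=2^{\lfloor v/(K+2)\rfloor}$. For large $v$, satisfiability reduces to $2^v/\ell^2$ strings of length $\ell$. They divide into batches of $\ell^K$, so we can decide them all in $O(2^v\ell^{-1/2})=2^{v-\Omega(v)}$ time. ∎

The ADT **String Stepper** is Stepper with one change: the program outputs a string of at most $n$ words, which the query returns. The proof of Lemma 4 still gives $O(n+1)$ time per operation.

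**Theorem 13.** *Assume Conjecture 1. For no $\varepsilon>0$ does $\textsf{Partial-Retro}(\text{String Stepper})$ have an implementation with fixed-size amortized time $O(nm^{1-\varepsilon})$, even if this bound is required only when $n$ and $m$ are polynomially related.*

*Proof.* Suppose there is such an implementation, with $\varepsilon<1$ rational. Fix any language in P. For an integer $K\ge0$ and a rational $\alpha>0$, call $(K,\alpha)$ *achievable* if $\ell^K$ inputs of $\ell$ bits can be decided in $O(\ell^{K+1+\alpha})$ time. Some pair $(0,\alpha)$ is achievable.

Let a program $P$ achieve $(K,\alpha)$. Its text and one batch of inputs form a string of $n=\ell^{K+1}+O(1)$ words, with one input bit per word. Choose $m=\Theta(\ell^\alpha)$ so that $P$ halts within $mn$ instructions, and let $J=\lceil\alpha\rceil$. Given $\ell^{K+J}$ inputs, divide them into $\ell^J$ batches and make these calls:

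- $m$ copies of $\mathrm{Insert}_{\mathrm{step}}(1)$.
- For each batch, with string $x$: $\mathrm{Insert}_{\mathrm{load}}(1,x)$, then $\mathrm{query}()$, then $\mathrm{Delete}(1)$.

The queries decide all the inputs. There are $O(\ell^J)$ calls, so the total time is
$$O(\ell^Jnm^{1-\varepsilon})=O\big(\ell^{K+J+1+(1-\varepsilon)\alpha}\big).$$
Hence $(K+J,(1-\varepsilon)\alpha)$ is achievable.

The new algorithm is an ordinary word-RAM program, so we may load it into String Stepper in turn. A constant number of repetitions brings $\alpha$ below any given $\delta$, and raises the required word size by only a constant factor. Thus every language in P admits mass production, contradicting Conjecture 1. ∎

So the gap is $m^{1-o(1)}$ under fixed-size accounting. The polynomial relation between $n$ and $m$ at which the bound $O(nm^{1-\varepsilon})$ fails may depend on $\varepsilon$.

## 7 Conclusion

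No general transformation to partial retroactivity beats rollback by more than a constant factor, whether the machine is deterministic, randomized, or quantum. On the timelines of Sections 3 and 4, a change to the past costs as much as running the new history from the start.

Several cases remain open. With logarithmic words and fixed-size accounting, our bound is still conditional. Theorem 5 gives a gap of only $\Omega(\min\{n,m\})$, so it does not settle the case of $O(1)$-time operations on logarithmic words. Theorem 9 lets the ordinary data structure use randomness or quantum computation, and we do not know the same separation for a deterministic one. Finally, can the $m^{1/2-o(1)}$ gap between partial and full retroactivity [CDG+18] also be proved without assumptions?
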